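\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{MnSymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{\mathsf{Int}}}
\newcommand{\Cl}{\operatorname{\mathsf{Cl}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\thd}{{\twoheaddownarrow}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}

\begin{document}

\title[De Vries powers and irreducible maps]{De Vries powers and irreducible maps: A short proof of the duality for proximity Baer Specker algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

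\begin{abstract}
Bezhanishvili, Marra, Morandi, and Olberding proved that the de Vries powers of a totally ordered integral domain $A$ are the proximity Baer Specker $A$-algebras, and that these form a category dual to that of compact Hausdorff spaces. We give a short proof from Stone duality and compactness. It uses neither de Vries duality nor the decreasing decompositions on which the earlier proofs rest. It also shows that one axiom for proximities and two axioms for their morphisms are redundant.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Boolean power} of a totally ordered integral domain $A$ is the algebra of locally constant $A$-valued functions on a Stone space. On a connected space such functions are constant, so a version for all compact Hausdorff spaces $X$ has to admit other functions. Bezhanishvili, Marra, Morandi, and Olberding \cite{BMMO} used the finitely valued functions that are normal in the sense of Dilworth \cite{Dil}. These form an algebra $FN(X)$ with a proximity relation, the \emph{de Vries power} of $A$ by $X$.

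The main theorem of \cite{BMMO} has an object part and a categorical part. The first says that every proximity Specker $A$-algebra embeds densely in $FN(X)$ for an essentially unique $X$, and that the de Vries powers are, up to isomorphism, exactly the proximity Baer Specker $A$-algebras. The second says that these algebras form a category ${\bf PBSp}_A$, and that the de Vries power and the space of ends give a dual equivalence with the category ${\bf KHaus}$ of compact Hausdorff spaces. It follows that ${\bf PBSp}_A$ is equivalent to the category ${\bf DeV}$ of de Vries algebras. We prove all of this, for arbitrary $A$, in Theorems~\ref{rep} and~\ref{duality} and Corollary~\ref{dev}.

The proof in \cite{BMMO} restricts proximities and morphisms to the idempotents and applies de Vries duality \cite{deV} there. It then lifts the result by writing each element as a combination of a decreasing chain of idempotents. Later Bezhanishvili, Carai, Morandi, and Olberding \cite{BCMO1} developed the arithmetic of these decreasing decompositions into a direct proof that ${\bf PBSp}_A$ is equivalent to ${\bf DeV}$. Combined with de Vries duality, this gives a second proof of the duality with ${\bf KHaus}$. Their proof of the equivalence is choice-free, and ours is not.

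We dispense with both the lifting and de Vries duality. A Specker algebra is the algebra of locally constant functions on a Stone space $Z$, where all operations are pointwise. One compactness argument shows that every proximity on it has the form
\[
s\prec t\quad\text{iff}\quad s(z)\le t(w)\text{ whenever }\pi(z)=\pi(w)
\]
for an irreducible map $\pi:Z\to X$. A second shows that a proximity morphism, followed by evaluation at a point, is bounded above by evaluation at some point of $Z$. This produces the dual continuous map. Apart from elementary topology we assume only Stone duality, including the fact that complete Boolean algebras have extremally disconnected Stone spaces. De Vries duality enters only in Corollary~\ref{dev}, which is a statement about ${\bf DeV}$.

Several ingredients are known. The closest is the correspondence between de Vries algebras and irreducible equivalence relations, due to G.~Bezhanishvili, N.~Bezhanishvili, Sourabh, and Venema \cite{BBSV}. Theorem~\ref{prox} is its analogue for $A$-valued functions. Its proof combines a truncation used in \cite[Sec.~5]{BMMO} with the classical argument for the lattice form of the Stone--Weierstrass theorem \cite{Sto}. For real-valued functions, a Stone--Weierstrass theorem is used in \cite{BM} to relate proximities to closed orders. That normal functions on $X$ correspond to continuous functions on the Gleason cover goes back to \cite{Dil}, and the finitely valued case is noted in the last remark of \cite{BMMO}. We make it the starting point. Lemmas~\ref{gleason} and~\ref{specker} are from \cite{Gle} and \cite{BMMOa}, and we include their short proofs.

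Section~2 describes normal functions by means of irreducible maps, and Section~3 proves the object part of the theorem. Morphisms are determined in Section~4 and ends in Section~5. Section~6 deduces the duality.

\section{Normal functions and covers}

From now on $A$ is a totally ordered integral domain, and $X$ and $Y$ are compact Hausdorff spaces, possibly empty. We write $F(X)$ for the set of functions $X\to A$ with finite image, ordered pointwise, and $\chi_U$ for the characteristic function of $U$.

The \emph{level sets} of $f\in F(X)$ are the sets $\{f\ge a\}=\{x:f(x)\ge a\}$, $a\in A$. They form a finite chain, and $f\le g$ iff $\{f\ge a\}\subseteq\{g\ge a\}$ for all $a$. We call $f$ \emph{lower semicontinuous}, \emph{upper semicontinuous}, or \emph{normal} if its level sets are open, closed, or regular open, respectively. Applying $\Cl$, or $\Int\Cl$, to all level sets of $f$ gives the level sets of a function whose values are among those of $f$.

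\begin{definition}[\cite{BMMO}]
The \emph{normalization} $f^\#$ of $f\in F(X)$ is given by $\{f^\#\ge a\}=\Int\Cl\{f\ge a\}$. The \emph{de Vries power} $FN(X)$ is the ordered set of normal functions in $F(X)$. Its algebra and lattice operations are the normalizations of the pointwise ones, and $f\prec_X g$ means that $\Cl\{f\ge a\}\subseteq\{g\ge a\}$ for all $a\in A$.
\end{definition}

\begin{lemma}\label{norm}
Let $f,g\in F(X)$.
\begin{enumerate}
\item If $f$ is lower semicontinuous, then $f^\#$ is the least normal function above $f$.
\item If $f,g$ are lower semicontinuous, then $\min(f,g)^\#=\min(f^\#,g^\#)$.
\item If $f,g$ agree on a dense open set, then $f^\#=g^\#$.
\item If $h:A\to A$ is order preserving, then $(h\circ f)^\#=h\circ f^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\Int\Cl$ sends an open set to the least regular open set containing it, preserves finite intersections of open sets, and is unaffected when its argument is changed on a nowhere dense set. Applying these facts to level sets gives (1)--(3). For (4), fix $a$ and let $b$ be the least value of $f$ with $h(b)\ge a$. Both sides have level set $\Int\Cl\{f\ge b\}$ at $a$. If there is no such $b$, both level sets are empty.
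\end{proof}

A \emph{cover} of $X$ is a continuous surjection $\pi:Z\to X$ from a Stone space which is \emph{irreducible}, meaning that every nonempty open subset of $Z$ contains a fiber $\pi^{-1}(x)$. It is a \emph{Gleason cover} if $Z$ is extremally disconnected, that is, if open subsets of $Z$ have open closures.

\begin{lemma}[\cite{Gle}]\label{gleason}
Every $X$ has a Gleason cover.
\end{lemma}

\begin{proof}
Let $Z$ be the space of ultrafilters of the complete Boolean algebra $\RO(X)$ of regular open sets. For $z\in Z$, the closures of the members of $z$ have a common point $x$. If $x\in V\in\RO(X)$, then $x\notin\Cl(\neg V)$, so $V\in z$. Thus $x$ is unique, and we call it $\pi(z)$. For $V\in\RO(X)$ we have
\[
\pi^{-1}(V)\subseteq\{z:V\in z\}\subseteq\pi^{-1}(\Cl V).
\]
Since $X$ is regular, $\pi$ is continuous. An ultrafilter containing all regular open neighborhoods of $x$ is sent to $x$, so $\pi$ is onto. The first inclusion gives irreducibility.
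\end{proof}

For a Stone space $Z$, let $C(Z)$ be the algebra of locally constant functions $Z\to A$, with the pointwise operations and order. Its members are finitely valued. For the rest of this section we fix a cover $\pi:Z\to X$. For $s,t\in C(Z)$ and $x\in X$, put
\[
\lo s(x)=\min_{\pi(z)=x}s(z),\qquad \hi s(x)=\max_{\pi(z)=x}s(z),\qquad
s\prec_\pi t\ \text{ iff }\ \hi s\le\lo t.
\]
Thus $s\prec_\pi t$ says that $s(z)\le t(w)$ whenever $\pi(z)=\pi(w)$.

For clopen $U\subseteq Z$, let $U^\pi=X\setminus\pi(Z\setminus U)$ be the open set of points whose fiber lies in $U$. Then
\begin{equation}\label{small}
\Cl(U^\pi)=\pi(U)\qquad\text{and}\qquad\Int\pi(U)=U^\pi.
\end{equation}
Indeed, $\pi(U)$ is closed and contains $U^\pi$. If an open set $V$ meets $\pi(U)$, then $U\cap\pi^{-1}(V)$ contains a fiber, so $V$ meets $U^\pi$. This proves the first equality, and the second follows by applying the first to $Z\setminus U$ and taking complements. For $U=\{s\ge a\}$ they read
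\begin{equation}\label{level}
\Cl\{\lo s\ge a\}=\{\hi s\ge a\}\qquad\text{and}\qquad\Int\{\hi s\ge a\}=\{\lo s\ge a\}.
\end{equation}
In particular, $\lo s$ is normal and $\hi s$ is upper semicontinuous.

\begin{lemma}\label{insert}
\begin{enumerate}
\item[]
\item If $f\le g$ in $F(X)$, with $f$ upper and $g$ lower semicontinuous, then there is $r\in C(Z)$ with $f\le\lo r\le\hi r\le g$.
\item For $s\in C(Z)$ and $x\in X$, there is $t\prec_\pi s$ with $t\ge\min s$ and $\lo t(x)=\hi t(x)=\lo s(x)$.
\item For $z,w\in Z$, we have $\pi(z)=\pi(w)$ iff $s(z)\le t(w)$ for all $s\prec_\pi t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $z\in Z$ has a clopen neighborhood on which $f\circ\pi\le f(\pi(z))\le g\circ\pi$. So $Z$ has a finite clopen partition such that on each block some constant lies between $f\circ\pi$ and $g\circ\pi$. Let $r$ take these constant values.

(2) Apply (1) with $g=\lo s$, and with $f$ equal to $\lo s(x)$ at $x$ and to $\min s$ elsewhere.

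(3) One direction is the definition of $\prec_\pi$. If $\pi(z)\ne\pi(w)$, let $t=\chi_U$, where $U$ is clopen, contains the fiber through $z$, and misses $w$. By (2) there is $s\prec_\pi t$ with $s(z)=1>0=t(w)$.
\end{proof}

By an \emph{embedding} we mean a map that preserves the algebra and lattice operations, and preserves and reflects both $\le$ and $\prec$. An embedding $\theta$ is \emph{dense} if whenever $f\prec g$ in its codomain, there is $r$ with $f\prec\theta(r)\prec g$.

\begin{proposition}\label{eta}
The map $\eta:(C(Z),\prec_\pi)\to(FN(X),\prec_X)$ given by $\eta(s)=\lo s$ is a dense embedding. It is onto if $\pi$ is a Gleason cover.
\end{proposition}

\begin{proof}
Given $s,t\in C(Z)$, partition $Z$ into finitely many clopen sets $U_i$ on which both are constant. By \eqref{small}, the open set $\bigcup_iU_i^\pi$ is dense. On it the pointwise sum of $\lo s$ and $\lo t$ agrees with the normal function $\lo{s+t}$. So $\eta$ preserves sums by Lemma~\ref{norm}(3), and the same argument applies to every other operation.

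Clearly $s\le t$ implies $\lo s\le\lo t$. If $s\not\le t$, then $s>t$ on some fiber $\pi^{-1}(x)$, and so $\lo s(x)>\lo t(x)$. By \eqref{level}, $s\prec_\pi t$ iff $\lo s\prec_X\lo t$. If $f\prec_Xg$, apply Lemma~\ref{insert}(1) to the function with level sets $\Cl\{f\ge a\}$ and to $g$. By \eqref{level}, the resulting $r$ satisfies $f\prec_X\lo r\prec_Xg$.

Finally, let $Z$ be extremally disconnected and $f\in FN(X)$. The clopen sets $\Cl\pi^{-1}\{f\ge a\}$ are the level sets of some $s\in C(Z)$. Taking images under $\pi$ gives $\{\hi s\ge a\}=\Cl\{f\ge a\}$, and taking interiors then gives $\lo s=f$.
\end{proof}

\section{Proximities on Specker algebras}

In this section we show that all proximities come from covers. Algebras are commutative and unital, the zero algebra is allowed, and we write $a$ for $a\cdot1$. A \emph{Specker $A$-algebra} is a torsion-free $A$-algebra generated by its idempotents. It is \emph{Baer} if the annihilator of every subset is generated by an idempotent. An \emph{$f$-algebra} is a lattice-ordered $A$-algebra in which nonnegative scalars preserve nonnegativity, and which as a lattice-ordered ring is a subdirect product of totally ordered rings. Squares in an $f$-algebra are therefore nonnegative.

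\begin{lemma}[\cite{BMMOa}]\label{specker}
Up to isomorphism, the Specker $A$-algebras are the algebras $C(Z)$ with $Z$ a Stone space. The pointwise order is the only order making $C(Z)$ an $f$-algebra, and $C(Z)$ is Baer iff $Z$ is extremally disconnected.
\end{lemma}

\begin{proof}
Clearly $C(Z)$ is a Specker algebra and an $f$-algebra. Let $S$ be a Specker algebra and $Z$ the Stone space of its Boolean algebra of idempotents. Any finitely many elements of $S$ are linear combinations of a single family of nonzero orthogonal idempotents $e_1,\dots,e_n$ with sum $1$. The coefficients are unique by torsion-freeness, and any two such families have a common refinement. So we obtain an isomorphism $S\to C(Z)$ by sending $\sum a_ie_i$ to the function with value $a_i$ on the clopen set corresponding to $e_i$.

In any $f$-algebra order we have $e_i=e_i^2\ge0$, so $s=\sum a_ie_i\ge0$ if all $a_i\ge0$. If $s\ge0$ and $a_i<0$, then both $a_ie_i=se_i$ and $-a_ie_i$ are nonnegative, contradicting $a_ie_i\ne0$. Thus the order is pointwise.

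The annihilator of $E\subseteq C(Z)$ consists of the functions vanishing on the closure of the open set $\bigcup_{s\in E}\{s\ne0\}$. It is generated by an idempotent iff this closure is open. Every open set arises from some $E$, which gives the last claim.
\end{proof}

\begin{definition}[\cite{BMMO}]
A \emph{proximity Specker $A$-algebra} is a Specker $A$-algebra with a relation $\prec$, called a \emph{proximity}, such that:
\begin{enumerate}
\item[(P1)] $0\prec0$ and $1\prec1$;
\item[(P2)] if $s\prec t$, then $s\le t$;
\item[(P3)] if $s\le s'\prec t'\le t$, then $s\prec t$;
\item[(P4)] if $s\prec t$ and $s\prec t'$, then $s\prec t\wedge t'$;
\item[(P5)] if $s\prec t$, then $-t\prec-s$;
\item[(P6)] if $s\prec t$ and $s'\prec t'$, then $s+s'\prec t+t'$;
\item[(P7)] for each $0<a\in A$, we have $s\prec t$ iff $as\prec at$;
\item[(P8)] if $0\le s\prec t$ and $0\le s'\prec t'$, then $ss'\prec tt'$;
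\item[(P9)] if $s\prec t$, then $s\prec r\prec t$ for some $r$;
\item[(P10)] if $0<s$, then $0<t\prec s$ for some $t$.
\end{enumerate}
In (P10), $0<s$ means $0\le s$ and $s\ne0$.
\end{definition}

By (P1), (P5), and (P7), we have $a\prec a$ for all $a\in A$. By (P3)--(P5), if $s\prec t$ and $s'\prec t'$, then $s\wedge s'\prec t\wedge t'$ and $s\vee s'\prec t\vee t'$.

\begin{theorem}\label{prox}
The proximities on $C(Z)$ are exactly the relations $\prec_\pi$, where $\pi:Z\to X$ is a cover.
\end{theorem}

\begin{proof}
For $\prec_\pi$, axioms (P1)--(P8) are immediate from its description by the inequalities $s(z)\le t(w)$ in $A$. Axiom (P9) is Lemma~\ref{insert}(1) applied to $\hi s\le\lo t$. If $0<s$, then $\lo s(x)>0$ for some $x$ by irreducibility, and Lemma~\ref{insert}(2) gives (P10).

Conversely, let $\prec$ be a proximity on $C(Z)$. We may assume that $Z\ne\varnothing$. Define
\[
z\sim w\quad\text{iff}\quad s(z)\le t(w)\text{ for all }s\prec t.
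\]
This relation is closed in $Z\times Z$. It is reflexive by (P2), symmetric by (P5), and transitive by (P9). Hence $X=Z/{\sim}$ is compact Hausdorff. Let $\pi$ be the quotient map. If $U\subseteq Z$ is clopen and nonempty, (P10) gives $t\prec\chi_U$ and a point $z$ with $t(z)>0$, and then $U$ contains the class of $z$. So $\pi$ is a cover. By definition, $s\prec t$ implies $s\prec_\pi t$.

Now suppose that $s\prec_\pi t$. We claim that for all $z,w\in Z$,
\begin{equation}\label{two}
\text{there are $p\prec q$ with $s(z)\le p(z)$ and $q(w)\le t(w)$.}
\end{equation}
Let $d=s(z)-t(w)$. If $d\le0$, take $p$ and $q$ to be the constant $s(z)$. If $d>0$, then $z\not\sim w$, so there are $u\prec v$ with $u(z)>v(w)$. Subtracting a constant from both, we may assume that $v(w)=0$ and $u(z)=c>0$. For $e=\chi_{\{u\ge c\}}$ and $k=\chi_{\{v>0\}}$ we have
\[
ce\le(u\vee0)\wedge c\prec(v\vee0)\wedge c\le ck.
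\]
Thus $e\prec k$ by (P3) and (P7). Since $e(z)=1$ and $k(w)=0$, the functions $p=t(w)+de$ and $q=t(w)+dk$ satisfy \eqref{two}.

Fix $w$ and let $z$ vary. The open sets $\{s\le p\}$ given by \eqref{two} cover $Z$, so finitely many of them do. Taking joins of the corresponding pairs $p\prec q$ and using (P3), we obtain $q_w$ with $s\prec q_w$ and $q_w(w)\le t(w)$. Now finitely many of the open sets $\{q_w\le t\}$ cover $Z$. The meet $r$ of the corresponding $q_w$ satisfies $s\prec r\le t$. Hence $s\prec t$.
\end{proof}

We write $S_\pi$ for $(C(Z),\prec_\pi)$. By Lemma~\ref{specker} and Theorem~\ref{prox}, every proximity Specker $A$-algebra may be identified with some $S_\pi$, and it is Baer iff $\pi$ is a Gleason cover.

\begin{theorem}\label{rep}
Every de Vries power $(FN(X),\prec_X)$ is a proximity Baer Specker $A$-algebra. Every proximity Specker $A$-algebra $S$ has a dense embedding $\eta:S\to FN(X)$ for some $X$, and $\eta$ is an isomorphism iff $S$ is Baer. If $S$ also embeds densely in $FN(Y)$, then $Y$ is homeomorphic to $X$.
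\end{theorem}

\begin{proof}
By Lemma~\ref{gleason} and Proposition~\ref{eta}, $FN(X)$ is isomorphic to $S_\pi$ for a Gleason cover $\pi$. This proves the first assertion. For the second, write $S=S_\pi$ with $\pi:Z\to X$ a cover. Proposition~\ref{eta} gives $\eta$ and shows that it is onto if $S$ is Baer. The converse follows from the first assertion.

For the last assertion, identify $FN(Y)$ with $S_\rho$ for a Gleason cover $\rho:W\to Y$, and let $\theta:S_\pi\to S_\rho$ be a dense embedding. By Stone duality there is a continuous surjection $q:W\to Z$ such that $\theta(s)=s\circ q$ for idempotent $s$, and hence for all $s$. If $f\prec_\rho g$, then density, used twice, gives $s\prec_\pi t$ with $f\le\theta(s)$ and $\theta(t)\le g$. So by Lemma~\ref{insert}(3), applied to $\rho$ and to $\pi$,
\[
\rho(w)=\rho(w')\iff s(qw)\le t(qw')\text{ for all }s\prec_\pi t\iff\pi(qw)=\pi(qw').
\]
Thus the quotient maps $\rho$ and $\pi\circ q$ have the same fibers, and $Y$ is homeomorphic to $X$.
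\end{proof}

\section{Proximity morphisms}

We turn to morphisms, and show that all of them come from continuous maps.

\begin{definition}[\cite{BMMO}]
A map $\alpha:S\to T$ between proximity Specker $A$-algebras is a \emph{proximity morphism} if, for all $s,t\in S$ and $a\in A$:
\begin{enumerate}
\item[(PM1)] $\alpha(0)=0$;
\item[(PM2)] $\alpha(s\wedge t)=\alpha(s)\wedge\alpha(t)$;
\item[(PM3)] if $s\prec t$, then $-\alpha(-s)\prec\alpha(t)$;
\item[(PM4)] $\alpha(s)=\bigvee\{\alpha(r):r\prec s\}$;
\item[(PM5)] $\alpha(s+a)=\alpha(s)+a$;
\item[(PM6)] $\alpha(as)=a\alpha(s)$ when $a>0$;
\item[(PM7)] $\alpha(s\vee a)=\alpha(s)\vee a$.
\end{enumerate}
\end{definition}

For the rest of this section, $\pi:Z\to Y$ and $\rho:W\to X$ are Gleason covers, $S=S_\pi$, and $T=S_\rho$. A continuous map $\varphi:X\to Y$ induces $\varphi^*:FN(Y)\to FN(X)$ by $\varphi^*(f)=(f\circ\varphi)^\#$. Under the isomorphisms of Proposition~\ref{eta}, $\varphi^*$ becomes the map $\alpha_\varphi:S\to T$ given by
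\[
\lo{\alpha_\varphi(s)}=(\lo s\circ\varphi)^\#.
\]
By Lemma~\ref{norm}(1), $\alpha_\varphi(s)$ is the least $r\in T$ with $\lo s\circ\varphi\le\lo r$. We say that a map $\gamma:S\to T$ \emph{lies over} $\varphi$ if
\[
\lo s\circ\varphi\le\lo{\gamma(s)}\le\hi{\gamma(s)}\le\hi s\circ\varphi\qquad\text{for all }s\in S.
\]

\begin{lemma}\label{over}
The map $\alpha_\varphi$ lies over $\varphi$. If $\gamma$ is any map lying over $\varphi$, then $\alpha_\varphi(s)=\bigvee\{\gamma(t):t\prec s\}$ for all $s\in S$.
\end{lemma}

\begin{proof}
We have already noted the lower bound for $\alpha_\varphi$. The upper bound holds because, by \eqref{level},
\[
\{\hi{\alpha_\varphi(s)}\ge a\}=\Cl\Int\Cl\varphi^{-1}\{\lo s\ge a\}\subseteq\varphi^{-1}\Cl\{\lo s\ge a\}=\varphi^{-1}\{\hi s\ge a\}.
\]
Let $\gamma$ lie over $\varphi$. If $t\prec s$, then $\lo{\gamma(t)}\le\hi t\circ\varphi\le\lo s\circ\varphi\le\lo{\alpha_\varphi(s)}$, so $\gamma(t)\le\alpha_\varphi(s)$. If $r\ge\gamma(t)$ for all $t\prec s$, then $\lo r\ge\lo t\circ\varphi$ for all such $t$. Lemma~\ref{insert}(2) gives $\lo r\ge\lo s\circ\varphi$, and so $r\ge\alpha_\varphi(s)$.
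\end{proof}

\begin{theorem}\label{morph}
The proximity morphisms $S\to T$ are exactly the maps $\alpha_\varphi$ with $\varphi:X\to Y$ continuous.
\end{theorem}

\begin{proof}
If $h:A\to A$ is order preserving, then $\lo{h\circ s}=h\circ\lo s$, so Lemma~\ref{norm}(4) gives
\begin{equation}\label{commute}
\alpha_\varphi(h\circ s)=h\circ\alpha_\varphi(s).
\end{equation}
Axioms (PM1) and (PM5)--(PM7) are special cases. Since $\lo{s\wedge t}=\min(\lo s,\lo t)$, Lemma~\ref{norm}(2) gives (PM2). Lemma~\ref{over} gives (PM4). For (PM3), if $s\prec t$, then
\[
\hi{-\alpha_\varphi(-s)}=-\lo{\alpha_\varphi(-s)}\le-\bigl(\lo{(-s)}\circ\varphi\bigr)=\hi s\circ\varphi\le\lo t\circ\varphi\le\lo{\alpha_\varphi(t)},
\]
where all negatives are pointwise.

Conversely, let $\alpha$ be a proximity morphism. It preserves order by (PM2) and fixes constants by (PM1) and (PM5). Consider the closed set
\[
\Gamma=\{(w,z)\in W\times Z:\alpha(s)(w)\le s(z)\text{ for all }s\in S\}.
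\]

We first show that for each $w$ there is $z$ with $(w,z)\in\Gamma$. Otherwise the open sets $\{z:s(z)<\alpha(s)(w)\}$ cover $Z$. So there are $s_1,\dots,s_n$, with $n\ge1$, such that
\[
r=\bigwedge_{i=1}^n\bigl(s_i-\alpha(s_i)(w)\bigr)
\]
is negative everywhere. As $r$ is finitely valued, $r\le c$ for a constant $c<0$, and hence $\alpha(r)\le c$. But $\alpha(r)(w)=0$ by (PM2) and (PM5), a contradiction.

Next let $(w,z),(w',z')\in\Gamma$ with $\rho(w)=\rho(w')$. If $s\prec t$, then
\[
s(z)\le-\alpha(-s)(w)\le\alpha(t)(w')\le t(z').
\]
The outer inequalities come from the definition of $\Gamma$, and the middle one from (PM3). Thus $\pi(z)=\pi(z')$ by Lemma~\ref{insert}(3).

These two facts show that $(\rho\times\pi)(\Gamma)$ is the graph of a function $\varphi:X\to Y$. The graph is compact, so $\varphi$ is continuous. For $(w,z)\in\Gamma$ and $t\in S$, Lemma~\ref{insert}(2) gives $s\prec t$ with $s(z)=\lo t(\pi(z))$. The last display, with $(w',z')=(w,z)$, then yields
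\[
\lo t(\varphi\rho(w))\le\alpha(t)(w)\le\hi t(\varphi\rho(w)).
\]
So $\alpha$ lies over $\varphi$, and $\alpha=\alpha_\varphi$ by (PM4) and Lemma~\ref{over}.
\end{proof}

\begin{remark}
The converse half of Theorem~\ref{prox} did not use (P8), and that of Theorem~\ref{morph} did not use (PM6) or (PM7). So (P8) is redundant for Specker algebras, and (PM6) and (PM7) are redundant for maps between proximity Baer Specker algebras. For $A=\mathbb R$, a related weakening of the morphism axioms is treated in the appendix of \cite{BCMO2}.
\end{remark}

\section{The space of ends}

It remains to recognize $X$ and $\varphi$ in terms of ideals. Let $S$ be a proximity Specker $A$-algebra. Put $|s|=s\vee(-s)$, and for $E\subseteq S$ put
\[
\thd E=\{s\in S:|s|\prec t\text{ for some }t\in E\}.
\]
An ideal $I$ is an \emph{$\ell$-ideal} if $|s|\le|t|$ and $t\in I$ imply $s\in I$.

\begin{definition}[\cite{BMMO}]
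A proper $\ell$-ideal $I$ is \emph{round} if $\thd I=I$ and $I\cap A=0$. An \emph{end} is a maximal proper round ideal. The space $\End(S)$ of ends has the sets $\{I:s\in I\}$, $s\in S$, as a basis. For a proximity morphism $\alpha:S\to T$ and $I\in\End(T)$, let $\alpha_*(I)=\thd\alpha^{-1}(I)$.
\end{definition}

\begin{proposition}\label{ends}
\begin{enumerate}
\item[]
\item Let $\pi:Z\to X$ be a cover, and let $I_x$ be the set of $s\in S_\pi$ that vanish on $\pi^{-1}(x)$. Then $x\mapsto I_x$ is a homeomorphism from $X$ onto $\End(S_\pi)$.
\item In the setting of Section~4, $(\alpha_\varphi)_*(I_x)=I_{\varphi(x)}$ for all $x\in X$. In particular, $\alpha_\varphi$ determines $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $I_x$ is a proper $\ell$-ideal with $I_x\cap A=0$ and $\thd I_x\subseteq I_x$. If $s\in I_x$, then Lemma~\ref{insert}(2) gives $t\in I_x$ with $t\prec-|s|$, that is, $|s|\prec-t$. So $I_x$ is round.

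Let $I$ be any proper round ideal. Its members have a common zero $z$. For otherwise, by compactness, some $|s_1|+\dots+|s_n|\in I$ would be positive everywhere, and its least value would be a nonzero element of $I\cap A$. Given $s\in I$, choose $t\in I$ with $|s|\prec t$. Then $|s|\le t(z)=0$ on the fiber through $z$. Hence $I\subseteq I_{\pi(z)}$. Distinct fibers are separated by clopen sets, so the $I_x$ are pairwise incomparable. Therefore $x\mapsto I_x$ is a bijection onto $\End(S_\pi)$.

The basic set $\{I:s\in I\}$ corresponds to $\{s=0\}^\pi$, so the basic sets correspond to the sets $U^\pi$ with $U$ clopen. These form a basis of $X$. Indeed, if $V$ is an open neighborhood of $x$, compactness gives a clopen $U$ with $\pi^{-1}(x)\subseteq U\subseteq\pi^{-1}(V)$, and then $x\in U^\pi\subseteq V$.

(2) If $|s|\prec t$ and $\alpha_\varphi(t)\in I_x$, then
\[
\hi{|s|}(\varphi(x))\le\lo t(\varphi(x))\le\lo{\alpha_\varphi(t)}(x)=0,
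\]
so $s\in I_{\varphi(x)}$. Conversely, if $s\in I_{\varphi(x)}$, then $|s|\prec t$ for some $t\in I_{\varphi(x)}$, and $\alpha_\varphi(t)\in I_x$ because $\alpha_\varphi$ lies over $\varphi$.
\end{proof}

\section{The dual equivalence}

For proximity morphisms $\alpha:S_1\to S_2$ and $\beta:S_2\to S_3$ between proximity Baer Specker $A$-algebras, put
\[
(\beta\star\alpha)(s)=\bigvee\{\beta(\alpha(t)):t\prec s\}.
\]
To see that this join exists, write $\alpha=\alpha_\varphi$ and $\beta=\alpha_\psi$ by Theorem~\ref{morph}. Since $\alpha$ lies over $\varphi$ and $\beta$ lies over $\psi$, the map $\beta\circ\alpha$ lies over $\varphi\circ\psi$. By Lemma~\ref{over} the join exists, and
\begin{equation}\label{comp}
\alpha_\psi\star\alpha_\varphi=\alpha_{\varphi\circ\psi}.
\end{equation}

\begin{remark}
In \cite{BMMO} the composite is defined as the unique proximity morphism whose value at each idempotent $e$ is the join of the $\beta(\alpha(k))$ over the idempotents $k\prec e$. The two definitions agree. By \eqref{commute}, every proximity morphism $\gamma$ satisfies $\gamma(\chi_{\{s\ge a\}})=\chi_{\{\gamma(s)\ge a\}}$, so it preserves idempotents and is determined by its values on them. Moreover, if $t\prec e$, then the idempotent $k=\chi_{\{t>0\}}$ satisfies $t\le k\prec e$. So the join defining $(\beta\star\alpha)(e)$ may be taken over idempotents.
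\end{remark}

\begin{theorem}\label{duality}
With composition $\star$, proximity morphisms make the proximity Baer Specker $A$-algebras into a category ${\bf PBSp}_A$. The assignments
\[
X\mapsto FN(X),\ \ \varphi\mapsto\varphi^*\qquad\text{and}\qquad S\mapsto\End(S),\ \ \alpha\mapsto\alpha_*
\]
are contravariant functors, and they form a dual equivalence between ${\bf KHaus}$ and ${\bf PBSp}_A$.
\end{theorem}

\begin{proof}
Identify each object with $S_\pi$ for a Gleason cover $\pi$. By Theorem~\ref{morph} and Proposition~\ref{ends}(2), $\varphi\mapsto\alpha_\varphi$ is a bijection from continuous maps to proximity morphisms. It sends identities to identities, and by \eqref{comp} it turns composition into $\star$. Hence ${\bf PBSp}_A$ is a category, and $FN$ is a full and faithful contravariant functor. It is essentially surjective by Theorem~\ref{rep}, so it is a dual equivalence.

By Proposition~\ref{ends}, the homeomorphisms $x\mapsto I_x$ identify $(\alpha_\varphi)_*$ with $\varphi$. So $\End$ is a contravariant functor into ${\bf KHaus}$, and $\End\circ FN$ is naturally isomorphic to the identity. Thus $\End$ is a quasi-inverse of $FN$.
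\end{proof}

De Vries duality \cite{deV} states that there is a dual equivalence ${\bf KHaus}\to{\bf DeV}$ that sends $X$ to $\RO(X)$ with the proximity $\Cl U\subseteq V$, and sends $\varphi$ to the map $U\mapsto\Int\Cl\varphi^{-1}(U)$. Composing it with $\End$ gives the last part of the theorem of \cite{BMMO}.

\begin{corollary}\label{dev}
The categories ${\bf PBSp}_A$ and ${\bf DeV}$ are equivalent.
\end{corollary}

\begin{thebibliography}{10}

\bibitem{BBSV}
G.~Bezhanishvili, N.~Bezhanishvili, S.~Sourabh, and Y.~Venema, \emph{Irreducible equivalence relations, Gleason spaces, and de Vries duality}, Appl. Categ. Structures \textbf{25} (2017), 381--401.

\bibitem{BCMO1}
G.~Bezhanishvili, L.~Carai, P.~J.~Morandi, and B.~Olberding, \emph{De Vries powers and proximity Specker algebras}, arXiv:2201.04423.

\bibitem{BCMO2}
G.~Bezhanishvili, L.~Carai, P.~J.~Morandi, and B.~Olberding, \emph{A unified approach to Gelfand and de Vries dualities}, arXiv:2203.13795.

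\bibitem{BMMO}
G.~Bezhanishvili, V.~Marra, P.~J.~Morandi, and B.~Olberding, \emph{De Vries powers: A generalization of Boolean powers for compact Hausdorff spaces}, arXiv:1311.4680.

\bibitem{BMMOa}
G.~Bezhanishvili, V.~Marra, P.~J.~Morandi, and B.~Olberding, \emph{Idempotent generated algebras and Boolean powers of commutative rings}, arXiv:1306.3141.

\bibitem{BM}
G.~Bezhanishvili and P.~J.~Morandi, \emph{Generalizing Gelfand duality to Nachbin spaces}, arXiv:2601.18807.

\bibitem{deV}
H.~de Vries, \emph{Compact spaces and compactifications. An algebraic approach}, Ph.D. thesis, University of Amsterdam, 1962.

\bibitem{Dil}
R.~P.~Dilworth, \emph{The normal completion of the lattice of continuous functions}, Trans. Amer. Math. Soc. \textbf{68} (1950), 427--438.

\bibitem{Gle}
A.~M.~Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{Sto}
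M.~H.~Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. \textbf{21} (1948), 167--184 and 237--254.

\end{thebibliography}

\end{document}
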